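# Programming the phase diagram of an immiscible binary condensate by spatial modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that static periodic potentials can give the mixing energy of a binary Bose–Einstein condensate an arbitrary shape. For every immiscible pair described by the Gross–Pitaevskii energy, the Gibbs energy per atom can approximate any smooth function of the composition, up to a scale factor and a linear term. Any finite number of derivatives is approximated as well, and finitely many values and derivatives can be fitted exactly. The masses and scattering lengths need no tuning, and immiscibility is necessary. As a result, any number of mixed phases can coexist at prescribed compositions, and multicritical points of any order occur. We also find a two-color lattice in which two mixed phases coexist and merge at a critical point.

---

The phase diagram of a binary fluid at a given pressure is encoded in one curve, the Gibbs energy per particle as a function of composition [1,2]. Its inflection points form the spinodal, beyond which a mixture decomposes spontaneously. Its common tangents form the binodal and select the coexisting phases. Between the two, the mixture is metastable. Full control of the bulk mixing properties therefore means control of this entire curve.

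A uniform mixture of two dilute Bose–Einstein condensates offers little freedom. In mean-field theory it either mixes in all proportions or separates completely [3]. Naidon and Petrov found that quantum fluctuations allow a mixed bubble, in which a mixed phase coexists with a pure one [4]. Ali and Saito obtained mixed bubbles within mean-field theory by applying opposite sinusoidal potentials to the two components [5]. Their variational and numerical study, which is our starting point, also found metastability and a triple point with two pure phases and one mixed phase. Twisted lattices [6] and spinor mixtures [7,8] have since been studied. The mixed-bubble diagrams of Refs. [4,5,8] have one mixed phase in each coexistence, and these works do not determine which energy curves are attainable.

In classical mixtures, many phases can be made to coexist by designing the interactions themselves [9]. In nematics, the coefficients of the Landau potential can be prescribed by designing the surface energy of colloidal inclusions [10]. In our problem the interactions are fixed, and only two one-body potentials can be chosen.

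Here we show that these potentials suffice to produce any energy curve. We first find a lattice in which, for an incompressible mixture, the curve is exactly flat. A small added potential then imprints the desired curve. Finally we carry the result over to the full Gross–Pitaevskii (GP) energy of an arbitrary immiscible pair. Complete proofs are given in the Supplemental Material (SM) below.

The zero-temperature GP energy density is

$$
e=\sum_{j=1}^2\left[\alpha_j|\nabla\Psi_j|^2+V_j(x)n_j\right]+\frac12\sum_{i,j=1}^2g_{ij}n_in_j ,\tag{1}
$$

where $n_j=|\Psi_j|^2$, $\alpha_j=\hbar^2/2m_j$, and $g_{ij}=g_{ji}>0$. The potentials are smooth and have period $\ell$. We write $\rho=n_1+n_2$ and denote spatial averages by $\langle\cdot\rangle$. At pressure $P>0$, the Gibbs energy per atom of the globally mixed state is

$$
G(C)=\min\left\{\frac{\langle e\rangle+P}{\langle\rho\rangle}:\ \Psi_j=\Psi_j(x)\text{ has period }\ell,\ \ \frac{\langle n_1\rangle}{\langle\rho\rangle}=C\right\}.\tag{2}
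$$

No trial function is used.

The restriction to one cell loses nothing (SM, Sec. I). In any periodic box commensurate with the lattice, the minimizers of the grand potential $\omega=\langle e-\mu_1n_1-\mu_2n_2\rangle$ have the periodicity of the lattice. The equilibrium phases of pressure $P$ are therefore exactly the points where the line $\mu_1C+\mu_2(1-C)$ supports $G$ from below.

Our main result is the following.

**Theorem.** *Fix the masses, the pressure, and positive couplings with $g_{12}^2>g_{11}g_{22}$. Let $F$ be a smooth function on $[0,1]$, $k\ge2$ an integer, $\gamma>0$, and $S\subset[0,1]$ a finite set. There exist smooth periodic potentials $V_1,V_2$ and constants $c_0,c_1$ and $\lambda>0$ such that*

$$
G(C)=c_0+c_1C+\lambda\,[F(C)+r(C)],\tag{3}
$$

*where $r$ is smooth and, for $0\le i\le k$,*

$$
|r^{(i)}|<\gamma\ \text{ on }[0,1],\qquad r^{(i)}=0\ \text{ on }S .
$$

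*For every $C$, the minimizer in Eq. (2) is unique up to constant phases. If instead $g_{12}^2\le g_{11}g_{22}$, then $G$ is convex for every choice of potentials.*

To explain the construction, we begin with the symmetric mixture of Ref. [5]: $\alpha_1=\alpha_2=\alpha$, $g_{11}=g_{22}=g$, $g_{12}=(1+\kappa)g$, and $V_1=-V_2=V$. We measure density in units of $\rho_0=\sqrt{2P/g}$, energy per atom in units of $\kappa g\rho_0$, and length in units of $\sqrt{\alpha/(\kappa g\rho_0)}$. For real wave functions,

$$
e=\Psi_1'^2+\Psi_2'^2+V(n_1-n_2)+\frac{\rho^2}{2\kappa}+n_1n_2,\qquad P=\frac1{2\kappa}.\tag{4}
$$

We parametrize the local polarization as

$$
M=\frac{n_1-n_2}{\rho}=\tanh(\theta+\chi)=\frac{z+\tanh\chi}{1+z\tanh\chi},\tag{5}
$$

where $\langle\chi\rangle=0$ and $z=\tanh\theta$ is constant. The last form remains regular in the pure phases $z=\pm1$. The mean polarization is $\eta=2C-1$.

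For $\kappa\to0$ the total density tends to 1. Apart from a constant, the energy becomes

$$
\varepsilon=\left\langle\tfrac14(1-M^2)(\chi'^2+1)+VM\right\rangle .\tag{6}
$$

Let $\chi_0$ be the triangle wave of slope $\pm1$ that oscillates between $-a$ and $a$, where $a=\ell/4$. Take $V=V_0=\chi_0''/2$, a comb of delta functions of alternating sign. Since $M'=(1-M^2)\chi'$ and $\chi_0'^2=1$, integration by parts gives

$$
\varepsilon=\tfrac14\left\langle(1-M^2)(\chi'-\chi_0')^2\right\rangle .\tag{7}
$$

Thus $M_0=\tanh(\theta+\chi_0)$ is a ground state for every $\theta$. Averaging over a period gives

$$
z=\frac{\tanh(a\eta)}{\tanh a},\tag{8}
$$

so all compositions occur and have the same energy. Equation (7) is a Bogomolny decomposition [11]. The degeneracy is a continuum counterpart of the one found by Cerezo *et al.* for XXZ spin chains in alternating fields [12]. We use it as a starting point for inverse design.

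Now take $V=V_0+sv$ with small $s>0$. To first order, the energy curve is $s\langle vM_0\rangle$. Define the polynomials

$$
T_0(z)=z,\qquad T_{j+1}(z)=(1-z^2)T_j'(z).
$$

They satisfy $T_j(\tanh\theta)=\partial_\theta^j\tanh\theta$, and $T_j$ has degree exactly $j+1$. Every polynomial can therefore be written as $Q=\text{const}+\sum_jq_jT_j$.

Let $\zeta\ge0$ be a smooth bump of unit integral, concentrated near zero and supported in $(-a,a)$. Set

$$
v(x)=2a\sum_j(-1)^jq_j\,\zeta^{(j)}\big(\chi_0(x)\big).\tag{9}
$$

The values of $\chi_0$ are uniformly distributed over $[-a,a]$, so integration by parts yields

$$
\langle vM_0\rangle=\int dy\,\zeta(y)\,Q\!\left(\frac{z+\tanh y}{1+z\tanh y}\right)-\text{const}.\tag{10}
$$

As the bump narrows, the integral tends to $Q(z)$ with all derivatives, uniformly on $[-1,1]$. Polynomials are dense in $C^k[-1,1]$, and Eq. (8) is a smooth invertible change of variable. Equation (9) is thus an explicit prescription for approximating any target $F$.

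In SM, Sec. II, we control the higher orders in $s$, replace the comb by a finite Fourier sum, and restore finite compressibility. For a symmetric mixture with sufficiently small $\kappa$, a finite Fourier sum $V_1=-V_2$ is all that is needed. In that case $\lambda=s(g_{12}-g)\rho_0$, with $s$ independent of $\kappa$. The maximum of each density then exceeds its minimum by a factor of at most about $e^\ell$, and $\ell$ can be chosen as small as we wish. The resulting phases are therefore mixed at every point.

A general immiscible pair requires one more lattice, of much shorter period (SM, Sec. III). Its shape equalizes the effective masses and self-interactions. Its relative displacement between the components sets the effective $\kappa$ to any small value. In SM, Sec. IV, we prove that the solutions so constructed are the minimizers in Eq. (2), and we remove the error on $S$.

The theorem gives three exact statements about any immiscible pair.

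First, any number of phases can coexist at prescribed compositions $C_1,\dots,C_K$. Take $F=\prod_i(C-C_i)^2$, $S=\{C_i\}$, and $k=2$. For small $\gamma$,

$$
|r(C)|\le\tfrac12\gamma\,\mathrm{dist}(C,S)^2\le\tfrac12F(C).
$$

The line $c_0+c_1C$ therefore supports $G$ at exactly these $K$ points. They are $K$ ground states with equal pressure and chemical potentials, and all are mixed if $0<C_i<1$. This is consistent with the Gibbs phase rule, because the lattice supplies tuned parameters. At fixed atom numbers, interfacial tensions decide which of these phases appear together in one sample [9].

Second, there are stable multicritical points of every order at any interior composition. Take $F=(C-C_0)^{2K}$, $S=\{C_0\}$, and $k=2K$. Then, on all of $[0,1]$,

$$
G=c_0+c_1C+\lambda(C-C_0)^{2K}[1+O(\gamma)].
$$

Third, the spinodal points can be prescribed. Take $F''=\prod_i(C-C_i)$, $S=\{C_i\}$, and $k=3$. For small $\gamma$ we have $|r''|\le|F''|/2$, so $G''$ has the same zeros and signs as $F''$. Where $G''>0$, the mixed state has no linear energetic instability at any wavelength (SM, Sec. I).

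Two harmonics already give a phase diagram different from that of Ref. [5]. In Eq. (4), write $2V=\Theta''$ with $\langle\Theta\rangle=0$, and define $\sigma$, $D$, and $B$ by

$$
\langle\Theta'^2\rangle=1+\sigma,\qquad D=\Theta'^2-1-\sigma=B',\qquad\langle B\rangle=0 .
$$

For a fixed smooth waveform, small $\ell$, and $\sigma=O(\ell^2)$, the limit $\kappa\to0$ gives (SM, Sec. V)

$$
G=\text{const}-\tfrac14(1-\eta^2)\left[c-2\langle\Theta D\rangle\eta+\Lambda\eta^2\right]+O(\ell^3),\tag{11}
$$

$$
c=\sigma-\langle\Theta^2D\rangle,\qquad\Lambda=\langle B^2\rangle+3\langle\Theta^2D\rangle .
$$

For a single sinusoid with $q=2\pi/\ell$, the leading-order averages are $\langle\Theta D\rangle=0$, $\langle B^2\rangle=1/(8q^2)$, and $\langle\Theta^2D\rangle=-1/(2q^2)$. Hence $\Lambda=-11/(8q^2)$ is negative, which produces mixed bubbles. A metastable mixture appears at $q^2\sigma=-15/8$, and the triple point lies at $q^2\sigma=-1/2$.

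The parameters of Ref. [5] correspond to $q^2=20/3$ and $1+\sigma=U^2/1.2$, where $U$ is their lattice depth. Our two thresholds become $U\simeq0.93$ and $1.05$, compared with their $0.94$ and $1.1$. This is only a consistency check, since their period is not small.

The sign of $\Lambda$ is reversed in the two-color lattice

$$
V=\tfrac12q\sqrt{1+\sigma}\,(3\sin3qx-\sin qx).\tag{12}
$$

To leading order, $\Theta=q^{-1}(\sin qx-\frac13\sin3qx)$ and $D=-\frac12\cos2qx-\cos4qx+\frac12\cos6qx$. These give $\langle\Theta D\rangle=0$, $\langle B^2\rangle=19/(288q^2)$, and $\langle\Theta^2D\rangle=1/(36q^2)$, so $\Lambda=43/(288q^2)>0$. The curve $G$ is exactly even in $\eta$, because $V(x+\ell/2)=-V(x)$. The leading-order binodal and spinodal are

$$
\eta_b^2=\frac{51-288q^2\sigma}{86},\qquad\eta_s^2=\frac{\eta_b^2}{3}.\tag{13}
$$

For $-35<288q^2\sigma<51$, two mixed phases coexist. They merge continuously at a critical point as the lattice is deepened.

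Component-dependent lattices are experimentally available [13], and Eq. (12) is the simplest case to test. The general theorem concerns what is attainable in mean-field theory. For a complicated target, $\lambda$ may be small and many harmonics may be needed. The auxiliary short-period lattice may also be deep. We have not optimized these quantities or included quantum and thermal fluctuations.

In conclusion, the mixing energy of a repulsive binary condensate can be shaped arbitrarily by static one-dimensional potentials if and only if the pair is immiscible. The mechanism is the lifting of a degeneracy among all compositions. It yields any number of coexisting mixed phases, prescribed spinodal points, and multicritical points of any order.

---

# Supplemental Material

Replacing $\Psi_j$ by $|\Psi_j|$ does not raise the energy, so we minimize over nonnegative functions. When the modulus is positive, equality requires a constant phase. The symbol $H^n$ denotes the Sobolev space of $\ell$-periodic functions. In one dimension, $H^1$ is an algebra, $H^1\subset L^\infty$, and $L^1\subset H^{-1}$. Upper and lower signs refer to components 1 and 2.

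## I. Gibbs energy and stability

**Periodicity of ground states.** We adapt the ordering argument for minimizers of periodic variational problems [14]. Consider a periodic box of dimension at most three whose length in $x$ is a multiple of $\ell$. Since $g_{ij}>0$, minimizers of $\omega$ exist, and they are smooth by elliptic regularity.

Let $\Psi$ be a minimizer. Let $\Phi$ be its translate by $\ell$ in $x$, or by any transverse vector. Define

$$
\Psi^+=\big(\max(\Psi_1,\Phi_1),\ \min(\Psi_2,\Phi_2)\big),\qquad
\Psi^-=\big(\min(\Psi_1,\Phi_1),\ \max(\Psi_2,\Phi_2)\big).
$$

This rearrangement preserves the sum of all single-component terms. It does not increase the sum of the $g_{12}$ terms, because it pairs the larger value of $n_1$ with the smaller value of $n_2$. Hence $\omega[\Psi^+]+\omega[\Psi^-]\le\omega[\Psi]+\omega[\Phi]$, and $\Psi^+$ is also a minimizer.

Subtracting the GP equations, we find that $d=\Psi_1^+-\Psi_1\ge0$ satisfies

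$$
-\alpha_1\nabla^2d+b(\mathbf r)\,d=g_{12}\Psi_1\left[\Psi_2^2-(\Psi_2^+)^2\right]\ge0
$$

with a bounded coefficient $b$. By the strong maximum principle, either $d>0$ everywhere or $d\equiv0$. The first case is impossible, because $\Phi_1$ and $\Psi_1$ have equal norms. In the second case $\Phi_1\le\Psi_1$, and equality of the norms gives $\Phi_1=\Psi_1$. Exchanging the labels gives $\Phi_2=\Psi_2$.

Every nonzero state obeys the identity

$$
\omega+P=\langle\rho\rangle\left[\frac{\langle e\rangle+P}{\langle\rho\rangle}-\mu_1C-\mu_2(1-C)\right].\tag{S1}
$$

It follows that $\min\omega=-P$ exactly when the line $\mu_1C+\mu_2(1-C)$ supports $G$. The minimizers of $\omega$ are then the minimizers of Eq. (2) at the points of contact.

**Miscible pairs.** The kinetic term $n_j'^2/(4n_j)$ is convex in the density. If $g_{12}^2\le g_{11}g_{22}$, so is the interaction term. Combine the densities of two minimizers, at compositions $C_a$ and $C_b$, with weights $t$ and $1-t$. The result has composition $wC_a+(1-w)C_b$, where

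$$
w=\frac{t\langle\rho_a\rangle}{t\langle\rho_a\rangle+(1-t)\langle\rho_b\rangle}.
$$

Its Gibbs energy per atom is at most $wG(C_a)+(1-w)G(C_b)$. Since $w$ covers $[0,1]$, $G$ is convex. This proves the last assertion of the theorem.

**Local stability.** Consider an interior composition on the smooth family of minimizers constructed below. Its chemical potentials define the tangent to $G$ (Sec. IV). Imaginary perturbations have nonnegative second variation, because each positive $\Psi_j$ is the ground state of its mean-field Hamiltonian. For real perturbations $f_j$, the second variation is

$$
\mathcal Q(f)=\sum_j\langle\alpha_j|\nabla f_j|^2+b_jf_j^2\rangle+4g_{12}\langle\Psi_1\Psi_2f_1f_2\rangle ,
$$

with $\ell$-periodic coefficients $b_j(x)$.

Let $\bar f_j(x)$ be the root mean square of $f_j$ over lattice and transverse translations. The Cauchy–Schwarz inequality, applied to the gradient and cross terms, gives $\mathcal Q(f)\ge\mathcal Q(\bar f_1,-\bar f_2)$. If $G''>0$, Eq. (S1) shows that $\Psi$ is a local minimum of $\omega$ among $\ell$-periodic states. Hence $\mathcal Q\ge0$ at all wavelengths.

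If $G''<0$, Eq. (S1) gives $\mathcal Q(\partial_C\Psi)<0$. Multiplying $\partial_C\Psi$ by a cosine of sufficiently long wavelength keeps $\mathcal Q$ negative and conserves the atom numbers to first order.

## II. Solutions for a symmetric mixture

Fix $\ell\le1/8$. We construct a family of GP solutions labeled by $z\in[-1,1]$. All convergence statements below are uniform in $z$ and include any fixed number of $z$ derivatives.

Write $\rho=R^2$ and $\mu_{1,2}=\kappa^{-1}+\nu\pm h$. The kinetic energy density is $R'^2+R^2(1-M^2)\chi'^2/4$. The GP equations for Eq. (4) become

$$
-\chi''-2\frac{R'}R\chi'+M(\chi'^2-R^2)+2V-2h=0,\tag{S2}
$$

$$
-R''+\kappa^{-1}R(R^2-1)+R(Y-\nu)=0,\tag{S3}
$$

where $Y=\tfrac14(1-M^2)(\chi'^2+2R^2)+(V-h)M$. For a GP solution, $-\omega$ equals the mean interaction energy. The condition $\omega=-P$ is therefore

$$
\frac{\langle R^4\rangle-1}{2\kappa}+\frac14\langle R^4(1-M^2)\rangle=0.\tag{S4}
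$$

**Perturbing the comb.** We first solve the incompressible equation

$$
-\chi''+M(\chi'^2-1)+2V-2h=0,\qquad\langle\chi\rangle=0.\tag{S5}
$$

Its left side is a smooth $H^{-1}$-valued function of $\chi\in H^1$, $V\in H^{-1}$, $h$, and $z$. For $V=V_0$, the pair $(\chi,h)=(\chi_0,0)$ solves it for every $z$.

Define the positive Lipschitz weight

$$
\varpi=\partial_zM_0=(\cosh\chi_0+z\sinh\chi_0)^{-2},
$$

which satisfies $\varpi'/\varpi=-2M_0\chi_0'$. Since $\chi_0'^2=1$, the linearization of Eq. (S5) is

$$
(\delta\chi,\delta h)\longmapsto-\varpi^{-1}(\varpi\,\delta\chi')'-2\,\delta h .\tag{S6}
$$

This map is invertible, uniformly in $z$. Indeed, for a right side $f\in H^{-1}$, the condition $\langle\varpi(f+2\delta h)\rangle=0$ fixes $\delta h$. The Lax–Milgram theorem then gives a unique $\delta\chi$ of zero mean.

The implicit function theorem now gives a solution that is smooth in $(z,V)$ for $V$ near $V_0$ in $H^{-1}$. Its linearization remains invertible. For $V=V_0+sv$, the solvability condition yields

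$$
h=s\frac{\langle\varpi v\rangle}{\langle\varpi\rangle}+O(s^2)
=s\,\frac{\partial_z\langle vM_0\rangle}{\partial_z\langle M_0\rangle}+O(s^2),
\qquad\eta=\langle M_0\rangle+O(s).\tag{S7}
$$

The map $z\mapsto\eta$ fixes $\pm1$ and is $C^1$-close to the diffeomorphism defined by Eq. (8). It is therefore a diffeomorphism of $[-1,1]$. The same reasoning applies after each later perturbation.

Choose $v$ by Eq. (9), and then fix $s$ small. By Eqs. (10) and (S7), $h/s$ is as close as desired to $dF/d\eta$ in $C^{k-1}$.

The Fourier series of $V_0+sv$ converges in $H^{-1}$. Truncating it at sufficiently high order therefore preserves this approximation. From now on, $V$ is this trigonometric polynomial. By elliptic regularity, $\chi$ is smooth in $(x,z)$. The linearization of Eq. (S5) is also invertible as a map from zero-mean $H^2$ functions and real numbers $\delta h$ to $L^2$.

**Finite compressibility.** Put $R=1+\kappa w$ and $K_\kappa=(2-\kappa\partial_x^2)^{-1}$. This operator has norm at most $1/2$ on $H^1$ and satisfies $\langle K_\kappa f\rangle=\langle f\rangle/2$. Equations (S2)–(S4) become

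$$
\begin{aligned}
-\chi''+M(\chi'^2-1)+2V-2h&=\kappa\left[\frac{2w'\chi'}{1+\kappa w}+M(2w+\kappa w^2)\right],\\
w-K_\kappa(\nu-Y_0)&=-K_\kappa\left[Y-Y_0+\kappa\{3w^2+\kappa w^3+w(Y-\nu)\}\right],\\
2\langle w\rangle+\tfrac14\langle1-M^2\rangle&=O(\kappa),
\end{aligned}\tag{S8}
$$

where $Y_0=Y|_{R=1}$. We take $\chi\in H^2$ and $w\in H^1$, and read the three equations in $L^2$, $H^1$, and $\mathbb R$. On bounded sets, the right sides are $O(\kappa)$, together with their derivatives in the unknowns and in $z$.

With the right sides omitted, the system is triangular. Its first equation is Eq. (S5), and the other two give

$$
\nu=\langle Y_0\rangle-\tfrac14\langle1-M^2\rangle,\qquad w=K_\kappa(\nu-Y_0).
$$

This solution, the inverse of its linearization, and the derivatives of the left sides are all bounded uniformly in $\kappa$ and $z$.

For small $\kappa$, the contraction mapping theorem therefore gives a solution of Eq. (S8) within $O(\kappa)$ of it, with invertible linearization. Differentiating the equations gives the same estimate for the $z$ derivatives. In particular, $R\to1$, while $h(z)$ and $\eta(z)=\langle R^2M\rangle/\langle R^2\rangle$ converge to their incompressible values.

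## III. Reduction of an arbitrary immiscible pair

**Choice of the short-period lattice.** We need smooth positive periodic profiles $\varphi_j$ and constants $\alpha,g>0$ such that

$$
\frac{\alpha_j}{\langle\varphi_j^{-2}\rangle}=\alpha,\qquad
g_{jj}\langle\varphi_j^4\rangle=g,\qquad
g_{12}\langle\varphi_1^2\varphi_2^2\rangle=(1+\kappa)g .\tag{S9}
$$

Define

$$
J(\varphi)=\langle\varphi^{-2}\rangle\langle\varphi^4\rangle^{1/2},\qquad
\mathcal O=\frac{\langle\varphi_1^2\varphi_2^2\rangle}{\sqrt{\langle\varphi_1^4\rangle\langle\varphi_2^4\rangle}},\qquad
\mathcal O_0=\frac{\sqrt{g_{11}g_{22}}}{g_{12}}<1 .
$$

Both $J$ and $\mathcal O$ are independent of the normalization of the profiles. Up to normalization, Eq. (S9) requires

$$
\frac{J(\varphi_1)}{J(\varphi_2)}=\frac{\alpha_1\sqrt{g_{22}}}{\alpha_2\sqrt{g_{11}}},\qquad\mathcal O=(1+\kappa)\mathcal O_0.\tag{S10}
$$

Label the components so that the first ratio is at least 1.

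Choose $\varphi_2$ so sharply peaked that its overlap with its half-period translate is below $\mathcal O_0$. Put $\varphi_1=(1-\tau\xi)\varphi_2$, where $0\le\xi\le1$ is a smooth narrow bump equal to 1 on an interval. If the bump is narrow enough, then for every $\tau\in[0,1)$ the overlap exceeds $(1+\mathcal O_0)/2$. After a half-period shift of $\varphi_1$, it is below $\mathcal O_0$.

The ratio $J(\varphi_1)/J(\varphi_2)$ is continuous in $\tau$, equals 1 at $\tau=0$, and diverges as $\tau\to1$. Some $\tau$ therefore satisfies the first condition in Eq. (S10). Translating $\varphi_1$ leaves $J$ unchanged. By the intermediate value theorem, some translation satisfies the second condition for every sufficiently small $\kappa>0$.

Only this translation depends on $\kappa$. In particular, the numbers $\beta_j=\langle\varphi_j^2\rangle$ are fixed before $\kappa$ is chosen.

**Reduced energy.** Give the profiles the period $\ell/N$, with $N$ a large integer, and set

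$$
V_j=\alpha_j\frac{\varphi_j''}{\varphi_j}\pm\frac V{\beta_j},\qquad\Psi_j=\varphi_jU_j .\tag{S11}
$$

We use the units of Eq. (4), formed from the constants in Eq. (S9). Integration by parts gives exactly

$$
\langle e\rangle=\sum_j\langle A_jU_j'^2\pm VW_jU_j^2\rangle+\frac12\sum_{i,j}\langle\Gamma_{ij}U_i^2U_j^2\rangle .\tag{S12}
$$

The coefficients are $A_j=\alpha_j\varphi_j^2/\alpha$, $W_j=\varphi_j^2/\beta_j$, and $\Gamma_{ij}=g_{ij}\varphi_i^2\varphi_j^2/(\kappa g)$. They are positive and satisfy

$$
\langle A_j^{-1}\rangle=\langle W_j\rangle=1,\qquad
\langle\Gamma_{jj}\rangle=\kappa^{-1},\qquad\langle\Gamma_{12}\rangle=\kappa^{-1}+1.\tag{S13}
$$

It is convenient to count atoms by $\langle W_jU_j^2\rangle=\langle n_j\rangle/\beta_j$. The corresponding composition $\tilde C$ and Gibbs energy $\tilde G$ obey

$$
G(C)=L(C)\,\tilde G(\tilde C),\qquad\tilde C=\frac C{\beta_1L(C)},\qquad L(C)=\frac C{\beta_1}+\frac{1-C}{\beta_2}.
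$$

This fixed transformation maps affine functions to affine functions. It also preserves $C^k$ approximation and orders of vanishing. It therefore suffices to prove the theorem for $\tilde G$, with target $F/L$ expressed in terms of $\tilde C$. We use this counting, with its conjugate chemical potentials, and drop the tildes.

**Persistence of the solutions.** Write $U_j=\sqrt{(1\pm z)/2}\;u_j$. The GP equations form the first-order system

$$
u_j'=A_j^{-1}p_j,\qquad
p_j'=\Big[(\pm V-\mu_j)W_j+\sum_i\Gamma_{ij}U_i^2\Big]u_j .\tag{S14}
$$

We determine the six numbers $u_j(0),p_j(0),\mu_j$ from four periodicity conditions and the two conditions

$$
\langle\ln(u_1/u_2)\rangle=0,\qquad\frac12\sum_{i,j}\langle\Gamma_{ij}U_i^2U_j^2\rangle=P .\tag{S15}
$$

When the rapidly varying coefficients are replaced by their means (S13), this is the problem solved in Sec. II. The variables are related by

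$$
\chi=\ln(u_1/u_2),\qquad R^2=\tfrac12\left[(1+z)u_1^2+(1-z)u_2^2\right].
$$

This change of variables is smooth and invertible, including at $z=\pm1$. After the two second-order equations are divided by $u_j$, their difference is Eq. (S2). Their average with weights $(1\pm M)/2$ is Eq. (S3) divided by $R$. These combinations are also invertible for all $z$.

A null vector of the Jacobian of the six averaged conditions would thus give a null vector of the linearization in Sec. II. The Jacobian is therefore invertible.

We now use the first-order averaging theorem [15] in the following form. Consider $y'=\sum_iw_i(Nx)f_i(x,y)$, with smooth $f_i$ and smooth $w_i$ of a common period. As $N\to\infty$, its solutions converge to those of $y'=\sum_i\langle w_i\rangle f_i(x,y)$. The convergence is uniform on a fixed interval and on compact sets of data for which the averaged solution exists on that interval.

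Equation (S14) has this form. So do its variational equations of every order, and so do the integrals in Eq. (S15) and the atom numbers when they are added as extra variables. The six conditions therefore converge with all derivatives.

For large $N$, the implicit function theorem gives a smooth family of solutions with $u_j>0$ and $\omega=-P$. The functions $h(z)=(\mu_1-\mu_2)/2$ and $\eta(z)$ converge to those of Sec. II. The functions $u_j$ and $p_j$ converge uniformly, so $U_j'/U_j=p_j/(A_ju_j)$ is bounded uniformly in $N$ and $z$.

## IV. Minimality and completion of the proof

**The solutions are minimizers.** For the unperturbed comb, $\max u_j^2\le e^\ell\min u_j^2$ and $U_1^2+U_2^2=1$. Taking the preceding perturbations small enough, we have

$$
\max U_j^2\le2y_j,\qquad\tfrac12\le U_1^2+U_2^2\le2,\qquad\text{where }y_j=\min U_j^2 .\tag{S16}
$$

At $z=\pm1$, the absent component is omitted from what follows.

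Let $\Phi_j=f_jU_j\ge0$ be a periodic state with the same composition as $U$ and with $\omega[\Phi]\le\omega[U]$. We show that $\Phi=U$.

Equal composition means that $\langle W_j\Phi_j^2\rangle=t\langle W_jU_j^2\rangle$ for a common $t>0$. Hence each $f_j$ equals $\sqrt t$ somewhere. Put $X_j=\langle A_jf_j'^2\rangle$. Since $\langle A_j^{-1}\rangle=1$, we have $\langle|f_j'|\rangle\le\sqrt{X_j}$. Thus $|f_j-\sqrt t|\le\ell\sqrt{X_j}/2$, and

$$
(f_j-1)^2\le2(t-1)^2+\tfrac12\ell^2X_j .\tag{S17}
$$

With $\Delta_j=\Phi_j^2-U_j^2$, the GP equations give the standard ground-state identity

$$
\omega[\Phi]-\omega[U]=\sum_j\langle A_jU_j^2f_j'^2\rangle+\frac12\sum_{i,j}\langle\Gamma_{ij}\Delta_i\Delta_j\rangle .\tag{S18}
$$

The first sum is at least $\sum_jy_jX_j$.

A coefficient of period $\ell/N$ differs from its mean by the derivative of a periodic function of size $O(1/N)$. Replacing $\Gamma_{ij}$ by its mean therefore costs $O(N^{-1})\|\Delta\|_{H^1}^2$. With $\Sigma=\Delta_1+\Delta_2$, the remaining integrand is $\Sigma^2/(2\kappa)+\Delta_1\Delta_2$.

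If $\Delta_1\Delta_2<0$, let $\Delta_j$ be the negative one. Then

$$
\Delta_1\Delta_2=\Delta_j\Sigma-\Delta_j^2\ge-\frac{\Sigma^2}{4\kappa}-(1+\kappa)\Delta_j^2,\qquad|\Delta_j|\le2U_j^2|f_j-1| .
$$

For $\kappa\le1$, we obtain in all cases

$$
\begin{aligned}
\frac{\Sigma^2}{2\kappa}+\Delta_1\Delta_2
&\ge\frac{\Sigma^2}{4\kappa}-8\sum_jU_j^4(f_j-1)^2\\
&\ge\frac{\Sigma^2}{4\kappa}-64(t-1)^2-16\ell^2\sum_jy_jX_j .
\end{aligned}\tag{S19}
$$

The second line uses Eq. (S17), together with $\sum_jU_j^4\le4$ and $U_j^4\le4y_j$ from Eq. (S16).

Equation (S16) also gives $\sum_j\langle W_jU_j^2\rangle\ge y_1+y_2\ge1/4$. Hence $|\sum_j\langle W_j\Delta_j\rangle|\ge|t-1|/4$. Replacing $W_j$ by its mean, we find

$$
\langle\Sigma^2\rangle\ge\langle\Sigma\rangle^2\ge\frac{(t-1)^2}{16}-O(N^{-1})\|\Delta\|_{H^1}^2 .
$$

For $\ell\le1/8$ and $\kappa\le1/5000$, these estimates combine to give

$$
\omega[\Phi]-\omega[U]\ge\tfrac34Z-O(N^{-1})\|\Delta\|_{H^1}^2,\qquad Z=(t-1)^2+\sum_jy_jX_j .\tag{S20}
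$$

The constant in the error term may depend on $\kappa$ and the profiles, but not on $N$ or $z$.

It remains to absorb this error. The coefficients $A_j$ and $\Gamma_{jj}$ have positive lower bounds, $\Gamma_{12}$ is positive, and $(\pm V-\mu_j)W_j$ is bounded. The assumption $\omega[\Phi]\le-P$ therefore bounds $\|\Phi\|_{H^1}$ uniformly in $N$ and $z$.

Write $\Delta_j=(\Phi_j+U_j)\,U_j(f_j-1)$. The algebra property of $H^1$, the bound on $U_j'/U_j$, and Eqs. (S16) and (S17) give

$$
\|\Delta\|_{H^1}^2\le K_1\sum_jy_j\|f_j-1\|_{H^1}^2\le K_2Z,
$$

with constants independent of $N$ and $z$. For large $N$, Eq. (S20) forces $Z=0$, and hence $\Phi=U$. For the symmetric mixture without the short-period lattice, the same proof applies with no $O(1/N)$ terms.

By Eq. (S1), $U$ is the unique minimizer in Eq. (2), and $G=\mu_1C+\mu_2(1-C)$ along the family. In particular, $G$ is smooth on $[0,1]$. Now differentiate Eq. (S1) along the family at fixed chemical potentials. Stationarity of $\omega$ gives

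$$
\frac{dG}{d\eta}=h .\tag{S21}
$$

Together with Secs. II and III, this shows that $(G-\text{const})/s$ can be made arbitrarily close to $F$ in $C^k$.

The choices are made in the following order: the profile shapes, $\ell$, $v$, $s$, the Fourier cutoff, $\kappa$, the relative translation of the profiles, and $N$. Each depends only on earlier choices.

**Exact fitting on $S$.** Let $\mathcal J f\in\mathbb R^d$ list the derivatives of $f$ of orders $0,\dots,k$ on $S$. By Hermite interpolation, there are polynomials $\pi_1,\dots,\pi_d$ whose lists $\mathcal J\pi_i$ are the standard basis vectors. Choose a closed ball $\mathcal B\subset\mathbb R^d$ about zero such that $\|\sum_ib_i\pi_i\|_{C^k}<\gamma/2$ for all $b\in\mathcal B$.

Apply Eq. (9) separately to $F$ and to each $\pi_i$. This gives potentials $v_b$, affine in $b$, for the targets $F_b=F+\sum_ib_i\pi_i$. All estimates above are uniform on the compact set $\mathcal B$, so the remaining parameters can be chosen independently of $b$.

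The resulting curves $G_b$ depend continuously on $b$ in $C^k$, and

$$
G_b=\text{const}+s\,(F_b+E_b).
$$

We fix the constant by $E_b(0)=0$. The error $E_b$ is then continuous in $b$ and uniformly as small as desired in $C^k$.

Make it so small that $\|E_b\|_{C^k}<\gamma/2$ and $-\mathcal JE_b\in\mathcal B$. By Brouwer's fixed-point theorem, some $b\in\mathcal B$ satisfies $b=-\mathcal JE_b$. For this $b$, the remainder $r=\sum_ib_i\pi_i+E_b$ obeys $\mathcal Jr=0$ and $\|r\|_{C^k}<\gamma$. This proves the theorem. ∎

## V. Short-period expansion

Let $\Theta(x)=\ell\,\hat\Theta(x/\ell)$, where $\hat\Theta$ is a smooth waveform of period 1, fixed apart from the factor $\sqrt{1+\sigma}$. Put $\chi=\ell\,\hat\chi(x/\ell)$. Averaging Eq. (S5) gives $2h=\langle M(\chi'^2-1)\rangle$, and the equation becomes

$$
(\hat\chi-\hat\Theta)''=\ell\left[M(\hat\chi'^2-1)-\langle M(\hat\chi'^2-1)\rangle\right].
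$$

This is a regular perturbation in $\ell$, with an invertible linearization on zero-mean functions. Its Taylor expansion therefore holds uniformly in $z$, with all $z$ derivatives. The compressibility argument of Sec. II and the minimality argument of Sec. IV apply to this family for small $\ell$ and then small $\kappa$.

Write $\chi=\Theta+\psi$ and $\varsigma=1-z^2$. The orders of magnitude are $\Theta,B,\psi'=O(\ell)$ and $\psi,\sigma=O(\ell^2)$. We have

$$
\chi'^2-1=D+\sigma+2\Theta'\psi'+\psi'^2,\qquad
M=z+\varsigma(\Theta+\psi)-z\varsigma\Theta^2+O(\ell^3).
$$

Solving $\psi''=M(\chi'^2-1)-2h$ order by order gives

$$
\psi'=zB+w_2+O(\ell^3),\qquad w_2'=\varsigma\Theta D+2z^2\Theta'B-\text{const}.
$$

Up to $O(\ell^3)$, it follows that

$$
2h=z\sigma+\varsigma\langle(\Theta+\psi)D\rangle-z\varsigma\langle\Theta^2D\rangle
+2z\langle\Theta'\psi'\rangle+2z\varsigma\langle\Theta\Theta'B\rangle+z^3\langle B^2\rangle .
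$$

To the same order, integration by parts gives

$$
\langle\psi D\rangle=-z\langle B^2\rangle,\qquad
2\langle\Theta\Theta'B\rangle=-\langle\Theta^2D\rangle,
$$

$$
\langle\Theta'\psi'\rangle=-z\langle\Theta D\rangle+(z^2-\varsigma)\langle\Theta^2D\rangle .
$$

Substitution yields

$$
2h=\sigma z+(1-3z^2)\langle\Theta D\rangle+(2z^3-z)\langle B^2\rangle+(6z^3-4z)\langle\Theta^2D\rangle+O(\ell^3).\tag{S22}
$$

Since $\eta=z+O(\ell^2)$ and $h=O(\ell)$, we may replace $z$ by $\eta$ within this error. Integrating Eq. (S21) then gives Eq. (11).
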